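\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Norm}{\mathrm N}
\newcommand{\Cent}{\mathrm C}
\newcommand{\Orth}{\mathrm O}
\newcommand{\normal}{\trianglelefteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{A Single Frattini Argument for Control of Fusion and Solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the saturation axioms, of the theorem of Aschbacher and Craven that a $p$-soluble fusion system is constrained. One elementary lemma, applied twice, takes the place of Alperin's fusion theorem, the theory of centric radical subgroups and the theory of quotient systems. The same lemma yields the theorems of Stancu and Linckelmann on control of fusion, and Aschbacher's theorem on products of strongly closed subgroups, in a few lines each.
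\end{abstract}

\section{Introduction}

In \cite{craven}, Craven studies normal subgroups and quotients of fusion systems, and applies the results to show that $p$-soluble systems are constrained. The purpose of this article is to give a simpler proof of that theorem, which is Theorem \ref{E} below. The method also covers the theorems that precede it, so we state them all, with the lettering of \cite{craven}. Unless we say otherwise, $\F$ is a saturated fusion system on a finite $p$-group $P$.

\begin{thma}[Stancu {\cite[Proposition 6.2]{stancu}}]\label{A}
A subgroup $Q$ of $P$ is normal in $\F$ if and only if $\F_Q(Q)$ is a normal subsystem of $\F$.
\end{thma}

\begin{thma}[Linckelmann {\cite[Theorem 9.1]{linckelmann}}]\label{B}
If $\E$ is a normal subsystem of $\F$ and the subgroup $R$ is normal in $\E$, then the $\F$-conjugates of $R$ generate a subgroup that is normal in $\F$.
\end{thma}

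The proofs in \cite{craven} combine Aschbacher's factorization theorem for invariant subsystems, a transitivity property of normality, and a criterion involving centric radical subgroups. We need none of these.

\begin{thma}[Stancu {\cite[Theorem 4.8]{stancu}}]\label{C}
A subgroup $Q$ of $P$ is normal in $\F$ if and only if it is strongly closed and has a central series consisting of weakly closed subgroups.
\end{thma}

\begin{thma}[Aschbacher {\cite{aschfitting}}]\label{D}
If $M$ and $N$ are strongly closed in $\F$, then so is $MN$.
\end{thma}

In \cite{craven} both of these depend on Puig's theorem \cite[Proposition 6.3]{puig} that there is a morphism $\F\to\F/N$ whenever $N$ is strongly closed. We do not use that theorem either. We come now to the main result.

\begin{thma}[Aschbacher \cite{aschfitting}, Craven \cite{craven}]\label{E}
If $\F$ is $p$-soluble, then
\[ \Cent_P(\Orth_p(\F))\leq \Orth_p(\F). \]
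Hence $\F$ is constrained, and is realized by a finite group.
\end{thma}

Aschbacher obtains this within his theory of the generalized Fitting subsystem. Craven uses Theorem \ref{B}, the saturation of centralizers and quotients, isomorphism theorems, and the fact that solubility passes to saturated subsystems. The shortest route that we know of uses a series of strongly closed subgroups with abelian factors; compare \cite[Section II.12]{ako}. That route rests on two separate pieces of theory. The series comes from Puig's theorem on quotients (see \cite[Theorem II.5.12]{ako}, or \cite[Lemma 5.5]{blo} for a recent account). Normal subgroups are then recognized by Aschbacher's central series criterion, which is deduced from Alperin's fusion theorem by way of centric radical subgroups (see \cite[Section 3]{craven}).

Our simplification is to replace both pieces by Lemma \ref{frattini}, whose proof is one application of Sylow's theorem inside an induction. This gives a complete proof of constraint in Section \ref{prelims}, Proposition \ref{lift} and Section \ref{soluble}. No system other than $\F$ has to be saturated, and no centric, radical or essential subgroups occur. As in \cite{craven}, the final clause of Theorem \ref{E} is an application of the model theorem of \cite{bcglo}. So is the next result, whose short deduction we include for completeness.

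\begin{thma}[Craven \cite{craven}]\label{F}
The system $\F$ is realized by a $p$-soluble group if and only if it is constrained and the group $\Aut_\F(\Orth_p(\F))$ is $p$-soluble.
\end{thma}

The individual ideas have antecedents. The induction in Lemma \ref{frattini} is of the kind introduced by Alperin \cite{alperin}. Its Sylow step is the Frattini argument, which is used for quotients in \cite{puig} and \cite[Section 5]{craven}, and for invariant subsystems in \cite[Section 3]{aschnormal}. A different relative form of Alperin's theorem, for morphisms inside a strongly closed subgroup, is due to K{\i}zmaz \cite{kizmaz}. Stabilizers of chains appear in the proof of Aschbacher's criterion. Step 1 of Section \ref{soluble} is a known description of solubility, and Step 2 is Fitting's argument for soluble groups; we claim no novelty for either. What we add is a form of the Frattini argument from which both normality and strong closure can be read off directly.

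Section \ref{systems} fixes the definitions and Section \ref{prelims} contains the main lemma. The remaining sections prove the theorems in order. A reader interested only in Theorem \ref{E} may omit Section \ref{control}. Maps act on the right.

\section{Fusion Systems}\label{systems}

A \emph{fusion system} on $P$ is a category whose objects are the subgroups of $P$ and whose morphisms are injective homomorphisms. It contains all conjugation maps $\theta_g$ with $g\in P$, and with each morphism it contains the induced isomorphism onto the image and the inverse of that isomorphism. If $P$ is a Sylow $p$-subgroup of a finite group $G$, then conjugation in $G$ defines the system $\F_P(G)$, which is said to be \emph{realized} by $G$.

For $W,R\leq P$, let $\Aut_W(R)$ be the group of automorphisms of $R$ induced by $\Norm_W(R)$. A subgroup $S$ is \emph{fully normalized} if no $\F$-conjugate of $S$ has a larger normalizer in $P$.

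\begin{defn}
A fusion system $\F$ on $P$ is \emph{saturated} if, for every fully normalized subgroup $S$,
\begin{itemize}
\item[(S1)] $\Aut_P(S)$ is a Sylow $p$-subgroup of $\Aut_\F(S)$, and
\item[(S2)] every $\F$-isomorphism $\phi:R\to S$ extends in $\F$ to the subgroup
\[ N_\phi=\{g\in\Norm_P(R):\phi^{-1}\theta_g\phi\in\Aut_P(S)\}\geq R. \]
\end{itemize}
\end{defn}

In \cite{craven}, (S1) is imposed only for $S=P$; this is one of the standard equivalent forms of the definition (see \cite[Section 2]{linckelmann} or \cite[Section I.9]{ako}). The systems $\F_P(G)$ are saturated.

A subgroup $W$ is \emph{weakly closed} if it is its own only $\F$-conjugate. A subgroup $N$ is \emph{strongly closed} if $(R\cap N)\phi\leq N$ for every $\F$-isomorphism $\phi:R\to S$; in that case $(R\cap N)\phi=S\cap N$. Subgroups of either kind are normal in $P$, and intersections of strongly closed subgroups are strongly closed.

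A subgroup $Q\normal P$ is \emph{normal in $\F$}, also written $\F=\Norm_\F(Q)$, if every $\F$-morphism $R\to P$ extends to an $\F$-morphism $RQ\to P$ that maps $Q$ onto itself. Extending twice shows that a product of two such subgroups is another, so there is a largest one, $\Orth_p(\F)$. This does not require saturation, and nor does the next lemma.

\begin{lem}\label{easy}
Let $Q$ be normal in a fusion system on $P$, saturated or not. Then $\Cent_P(Q)$ and all characteristic subgroups of $Q$ are strongly closed.
\end{lem}
\begin{proof}
Every morphism extends to one that restricts to an automorphism of $Q$. The extension preserves each characteristic subgroup of $Q$, and sends elements centralizing $Q$ to elements centralizing $Q$.
\end{proof}

Let $\E$ be a subsystem of $\F$ on a strongly closed subgroup $Q$. It is \emph{$\F$-invariant} if $\psi^{-1}\phi\psi$ is a morphism of $\E$ on $R\psi$ whenever $R\leq S\leq Q$, $\phi\in\Hom_\E(R,S)$ and $\psi\in\Hom_\F(S,P)$. Following \cite{craven}, we call $\E$ \emph{normal} if it is also saturated; such subsystems are now usually called weakly normal.

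For $N$ strongly closed, the \emph{factor system} $\F/N$ is the fusion system on $P/N$ whose morphisms are induced by the $\F$-morphisms between subgroups \emph{containing $N$}. We use nothing about it beyond this definition.

\begin{defn}
The system $\F$ is \emph{$p$-soluble} if there are strongly closed subgroups $1=P_0\leq P_1\leq\dots\leq P_n=P$ with $P_i/P_{i-1}\leq\Orth_p(\F/P_{i-1})$ for $1\leq i\leq n$. It is \emph{constrained} if $\Cent_P(\Orth_p(\F))\leq\Orth_p(\F)$.
\end{defn}

The model theorem is needed only to pass to a group once $\F$ is known to be constrained.

\begin{thm}[{\cite[Proposition C]{bcglo}}]\label{model}
A constrained saturated fusion system is realized by a finite group $G$ with $\Cent_G(\Orth_p(G))\leq\Orth_p(G)$.
\end{thm}

\section{Preliminaries}\label{prelims}

We start with a classical fact about $p$-groups.

\begin{lem}\label{stability}
Let $1=R_0\leq\dots\leq R_k=R$ be a normal series of a finite $p$-group. A group of automorphisms of $R$ that preserves the series and acts trivially on its factors is a $p$-group.
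\end{lem}
\begin{proof}
Let $\alpha$ be an element of order $m$ prime to $p$, and suppose that $\alpha$ is trivial on $R_{j-1}$. For $x\in R_j$ we have $x\alpha=xy$ with $y\in R_{j-1}$, so $x=x\alpha^m=xy^m$ and $y=1$. By induction, $\alpha=1$.
\end{proof}

\begin{defn}
Let $W$ be weakly closed. A \emph{$W$-family} $K$ assigns to each $R\leq P$ a group $K(R)$ with
\[ \Aut_W(R)\leq K(R)\leq\Aut_\F(R), \]
in such a way that $\phi^{-1}K(R)\phi=K(S)$ for every $\F$-isomorphism $\phi:R\to S$. In particular, $K(R)\normal\Aut_\F(R)$.
\end{defn}

\begin{lem}[Frattini argument]\label{frattini}
Let $W$ be weakly closed and let $K$ be a $W$-family. Every $\F$-isomorphism is a composite of restrictions of
\begin{itemize}
\item[(a)] $\F$-isomorphisms between subgroups containing $W$, and
\item[(b)] elements of the groups $K(S)$ with $S$ fully normalized.
\end{itemize}
\end{lem}
\begin{proof}
Call such composites \emph{good}. Restrictions, composites and inverses of good isomorphisms are good. We show that $\phi:R\to S$ is good by induction on $|P:R|$. If $\psi$ is an $\F$-isomorphism from $S$ to a fully normalized subgroup, then $\phi=(\phi\psi)\psi^{-1}$, so it is enough to treat the case where $S$ is fully normalized. If $W\leq R$ then $\phi$ has type (a). Otherwise $RW>R$, and so
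\[ R\,\Norm_W(R)=\Norm_{RW}(R)>R. \]

By (S1), $\Aut_P(S)\cap K(S)$ is a Sylow $p$-subgroup of the normal subgroup $K(S)$ of $\Aut_\F(S)$. Hence some $\chi\in K(S)$ conjugates the $p$-subgroup $\phi^{-1}\Aut_W(R)\phi$ of $K(S)$ into $\Aut_P(S)$. By (S2), $\phi\chi$ extends to $R\,\Norm_W(R)$, so it is good by induction. As $\chi$ has type (b), $\phi=(\phi\chi)\chi^{-1}$ is good.
\end{proof}

\begin{cor}\label{pfamily}
If $W$ is weakly closed and some $W$-family $K$ consists of $p$-groups, then $W$ is normal in $\F$.
\end{cor}
\begin{proof}
For $S$ fully normalized, the normal $p$-subgroup $K(S)$ lies in $\Aut_P(S)$ by (S1). Thus the maps of type (b) are restrictions of inner automorphisms of $P$, which have type (a). A restriction $R\to R'$ of a map of type (a) extends to an $\F$-isomorphism $RW\to R'W$ preserving $W$, and these extensions can be composed.
\end{proof}

Only one kind of family is needed for Theorem \ref{E}.

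\begin{example}\label{chain}
Let $N_0\leq\dots\leq N_k=P$ be strongly closed. Let $W$ be a weakly closed subgroup that \emph{stabilizes} this chain, meaning that $[N_j,W]\leq N_{j-1}$ for $1\leq j\leq k$. Define $K(R)$ to be the group of elements of $\Aut_\F(R)$ that act trivially on all the factors
\[ (R\cap N_j)/(R\cap N_{j-1}),\qquad 1\leq j\leq k. \]
It contains $\Aut_W(R)$, since $[R\cap N_j,\Norm_W(R)]\leq R\cap N_{j-1}$. An $\F$-isomorphism $R\to S$ carries each $R\cap N_j$ onto $S\cap N_j$, and so conjugates $K(R)$ to $K(S)$. Hence $K$ is a $W$-family.
\end{example}

\begin{prop}\label{criterion}
If a weakly closed subgroup $W$ stabilizes a chain $1=N_0\leq\dots\leq N_k=P$ of strongly closed subgroups, then $W$ is normal in $\F$.
\end{prop}
\begin{proof}
The family of Example \ref{chain} consists of $p$-groups by Lemma \ref{stability}, so Corollary \ref{pfamily} applies.
\end{proof}

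\section{Theorems \ref{A}, \ref{B} and \ref{C}}\label{control}

Let $\E$ be an $\F$-invariant subsystem on $Q$. Define $K_\E(R)$ to be the group of elements of $\Aut_\F(R)$ that act trivially on $R/(R\cap Q)$ and restrict to elements of $\Aut_\E(R\cap Q)$. This group contains $\Aut_Q(R)$. Conjugation by $\F$-isomorphisms preserves the first condition because $Q$ is strongly closed, and the second because $\E$ is invariant. Thus $K_\E$ is a $Q$-family.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\E=\F_Q(Q)$ is a normal subsystem. Since $\Aut_\E(R\cap Q)$ is a $p$-group, a $p'$-element of $K_\E(R)$ is trivial on both $R\cap Q$ and $R/(R\cap Q)$, and so is trivial by Lemma \ref{stability}. Hence $K_\E$ consists of $p$-groups, and $Q$ is normal in $\F$ by Corollary \ref{pfamily}.

Conversely, let $Q$ be normal in $\F$. Then $Q$ is strongly closed, and any $\F$-morphism defined on a subgroup of $Q$ extends to some $\alpha\in\Aut_\F(Q)$. As $\alpha^{-1}\theta_g\alpha=\theta_{g\alpha}$ for $g\in Q$, the saturated system $\F_Q(Q)$ is $\F$-invariant.
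\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\E$ be a system on $Q$. By invariance, every $\alpha\in\Aut_\F(Q)$ induces an automorphism of $\E$, so $R\alpha$ is normal in $\E$. The product $T$ of the subgroups $R\alpha$ is therefore normal in $\E$ and invariant under $\Aut_\F(Q)$.

Let $X$ be characteristic in $T$, and apply Lemma \ref{frattini} to the $Q$-family $K_\E$. A map of type (a) restricts to an element of $\Aut_\F(Q)$, so it preserves $T$, and hence $X$. A map of type (b) acts on elements of $Q$ as a morphism of $\E$, so it sends elements of $X$ into $X$ by Lemma \ref{easy}. Thus $X$ is strongly closed in $\F$.

In particular, the upper central series of $T$, followed by $P$, is a chain of strongly closed subgroups stabilized by $T$. By Proposition \ref{criterion}, $T$ is normal in $\F$. Finally, $T$ is generated by some of the $\F$-conjugates of $R$ and, being strongly closed, contains all of them.
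\end{proof}

Notice that this proof does not use the saturation of $\E$.

\begin{proof}[Proof of Theorem \ref{C}]
If $Q$ is normal in $\F$, its upper central series consists of strongly closed subgroups by Lemma \ref{easy}. Conversely, let $Q$ be strongly closed, with a central series $1=Q_0\leq\dots\leq Q_n=Q$ of weakly closed subgroups. Suppose that $Q_0,\dots,Q_{i-1}$ are normal in $\F$, and hence strongly closed. Since $Q_i$ stabilizes the chain
\[ 1=Q_0\leq\dots\leq Q_{i-1}\leq Q\leq P, \]
it is normal in $\F$ by Proposition \ref{criterion}. By induction, so is $Q$.
\end{proof}

\section{Closure and Quotients}

The following known fact is usually deduced from Puig's theorem on quotients. Here it comes from a chain of length one.

\begin{prop}\label{lift}
Let $N\leq X\leq P$, with $N$ strongly closed in $\F$ and $X/N$ strongly closed in $\F/N$. Then $X$ is strongly closed in $\F$.
\end{prop}
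\begin{proof}
Apply Lemma \ref{frattini} with $W=N$ and the family given by Example \ref{chain} for the chain $N\leq P$. A map of type (a) induces a morphism of $\F/N$, and so sends elements of $X$ into $X$. A map of type (b) sends each element $x$ of its domain into $xN$, and so does the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $N\leq R\leq MN$, then $R=(R\cap M)N$, so every $\F$-morphism defined on $R$ has image in $MN$. Thus $MN/N$ is strongly closed in $\F/N$, and Proposition \ref{lift} applies.
\end{proof}

Saturation, which \cite{craven} assumes in the proof of this theorem although not in its statement, cannot be dropped. Let $P=\langle a,b,c\rangle$ be elementary abelian of order $8$, and take the fusion system generated by the map $ab\mapsto c$. Then $\langle a\rangle$ and $\langle b\rangle$ are strongly closed, but their product is not.

\section{$p$-Soluble Fusion Systems}\label{soluble}

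\begin{proof}[Proof of Theorem \ref{E}]
Let $1=P_0\leq\dots\leq P_n=P$ be as in the definition of $p$-solubility.

\medskip
\noindent\textbf{Step 1}: \textit{There is a chain $1=N_0\leq\dots\leq N_k=P$ of strongly closed subgroups with abelian factors.}
Fix $i$, and let $Z_0\leq Z_1\leq\cdots$ be the preimages in $P$ of the terms of the upper central series of $\Orth_p(\F/P_{i-1})$. By Lemma \ref{easy}, applied to $\F/P_{i-1}$, and Proposition \ref{lift}, they are strongly closed in $\F$. The subgroups $Z_j\cap P_i$ therefore form a strongly closed chain from $P_{i-1}$ to $P_i$ with abelian factors. Join these chains together.

\medskip
\noindent\textbf{Step 2}: \textit{If $Q=\Orth_p(\F)$ and $C=\Cent_P(Q)$, then $C\cap N_j\leq Q$ for all $j$.}
This is clear for $j=0$. Put $A=C\cap N_j$ and $B=C\cap N_{j-1}$, and assume that $B\leq Q$. Both $A$ and $B$ are strongly closed, because $C$ is, by Lemma \ref{easy}. We have $[A,A]\leq B$ by Step 1, and $[B,A]\leq[Q,C]=1$. Thus $A$ stabilizes the chain
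\[ 1\leq B\leq A\leq P. \]
By Proposition \ref{criterion}, $A$ is normal in $\F$, and so $A\leq Q$.

\medskip
Taking $j=k$ gives $C\leq Q$, so $\F$ is constrained. It is then realized by a finite group, by Theorem \ref{model}.
\end{proof}

\section{Soluble Systems and Soluble Groups}

Our last argument is essentially that of \cite{craven}. It uses the Hall--Higman lemma \cite[Lemma 1.2.3]{hallhigman}: a finite $p$-soluble group $G$ with $\Orth_{p'}(G)=1$ satisfies $\Cent_G(\Orth_p(G))\leq\Orth_p(G)$.

\begin{proof}[Proof of Theorem \ref{F}]
Write $Q=\Orth_p(\F)$. Whenever $\F=\F_P(G)$, the subgroup $R=\Orth_p(G)$ is normal in $\F$, and so lies in $Q$.

Suppose that $\F=\F_P(G)$ with $G$ $p$-soluble. Factoring out $\Orth_{p'}(G)$ does not change the fusion system, so we may assume that $\Orth_{p'}(G)=1$. Then $\Cent_P(Q)\leq\Cent_G(R)\leq R\leq Q$. Also, $\Aut_\F(Q)$ is a section of $G$, so it is $p$-soluble.

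Conversely, suppose that $\F$ is constrained and $\Aut_\F(Q)$ is $p$-soluble, and take $G$ as in Theorem \ref{model}. As $R\leq Q$ are both normal in $\F$, restriction maps $\Aut_\F(Q)$ onto $\Aut_\F(R)\cong G/\Cent_G(R)$. Since $\Cent_G(R)\leq R$ is a $p$-group, $G$ is $p$-soluble.
\end{proof}

\end{document}
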